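\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\e}{\mathbf{e}}

\title{Big Picard theorems for sections of relative\\ semi-abelian varieties by classical methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corvaja, Noguchi and Zannier proved a rationality criterion for holomorphic sections of the Legendre scheme, and a Second Main Theorem and a Big Picard Theorem for sections of a smooth family of semi-abelian varieties. We give simpler proofs of these theorems. The criterion, originally deduced from Yamanoi's Second Main Theorem, follows in a few lines from Picard's theorem. For semi-abelian families, the theory of logarithmic jet spaces is replaced by one Wronskian of theta series and Hilbert's Nullstellensatz.
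\end{abstract}

\section{Introduction}

An entire curve in a semi-abelian variety which omits a non-zero effective divisor is algebraically degenerate. This is due to Siu--Yeung \cite{sy96} for abelian varieties and to Noguchi \cite{n98} in general. The corresponding Second Main Theorem is found in \cite{sy}, \cite{nwy} and \cite{nw}, Chap.~6.

Corvaja, Noguchi and Zannier \cite{cnz} studied the same question for holomorphic sections of a family. We shall reprove their main results, which are of two kinds.

The first concerns the Legendre scheme $y^2=x(x-1)(x-\lambda)$. After any finite base change, a holomorphic section which meets a rational section only finitely often is rational. Over $\C\setminus\{0,1\}$ itself, a holomorphic section avoiding the zero section has order two (\cite{cnz}, Theorems 2.4 and 2.2). The original proof rests on Yamanoi's deep Second Main Theorem for moving targets \cite{y}. In \S\ref{leg} the only analytic input is the classical big Picard theorem. We apply it to the units which Siegel \cite{si} introduced to study integral points on hyperelliptic curves.

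The second is the general Big Picard Theorem. In a smooth family of semi-abelian varieties over a disk, a non-degenerate section over the punctured disk meets a relatively big divisor infinitely often near the puncture. This comes with a truncated Second Main Theorem (\cite{cnz}, Theorems 4.22 and 4.20). The original argument introduces relative logarithmic jet spaces and jet projections, and refers to \cite{nw}, \S\S6.3--6.4, for the main steps.

Our proof, in \S\S\ref{loc}--\ref{main}, uses no jet spaces and assumes no theorem on curves in semi-abelian varieties. After an isogeny adapted to the section, the pulled-back divisor is the divisor of a single holomorphic function $F=\sum v^\mu\theta_\mu$, a sum of units multiplied by theta functions. We treat this sum as Borel \cite{bo} treated a sum of units, through the Wronskian of its terms. The estimates then need only Jensen's formula and the lemma on the logarithmic derivative for functions of one variable.

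The closest earlier arguments are those of \cite{sy} and \cite{nwy} for a constant family. We take two ideas from them. One, which goes back to Bloch, is that contact of infinite order at one point puts a translate of the curve inside the divisor. The other is to bound a non-zero small function by derivatives of the equation of the divisor. Since our periods vary, we translate by complex linear combinations of periods. These form the kernel of Manin's map \cite{ma}, which Buium and Voloch \cite{bv}, \cite{bu} used for rational sections.

The other results of \cite{cnz} (the hyperelliptic example and the global statements of its \S\S3, 5 and 6) are not discussed here.

\section{Sections of the Legendre scheme}\label{leg}

Let $B=\C\setminus\{0,1\}$ and let $\cE\to B$ be the family of projective cubics
\[
\cE_\lambda:\quad y^2=x(x-1)(x-\lambda).
\]
The zero section $Q$ is the point at infinity. The sections of order two are $P_1=(0,0)$, $P_2=(1,0)$ and $P_3=(\lambda,0)$.

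\begin{thm}\label{legendre}
The only holomorphic sections $B\to\cE\setminus Q$ are $P_1,P_2,P_3$.
\end{thm}

The main point is the following criterion.

\begin{thm}\label{rat}
Let $\tilde B\to B$ be a finite base change. Let $\gamma$ be a rational section and $\sigma\ne\gamma$ a holomorphic section of $\tilde B\times_B\cE\to\tilde B$. Then $\sigma$ is rational if and only if it meets $\gamma$ in finitely many points.
\end{thm}

It is a consequence of a local statement. We write $\Delta$ for the unit disk, with coordinate $t$, and $\Delta^*=\Delta\setminus\{0\}$.

\begin{lem}\label{siegel}
Let $e_1,e_2,e_3$ be meromorphic on $\Delta$, with finite and pairwise distinct values at each point of $\Delta^*$. If $x,y$ are holomorphic on $\Delta^*$ and $y^2=(x-e_1)(x-e_2)(x-e_3)$, then $x$ and $y$ are meromorphic at $0$.
\end{lem}

\begin{proof}
We may assume $y\not\equiv0$. No two of the functions $x-e_i$ vanish together, so all their zeros have even order. After replacing $t$ by $t^2$, we can write $x-e_i=g_i^2$ with $g_i$ holomorphic on $\Delta^*$. For $i\ne j$ the functions $g_i\pm g_j$ have no zeros, because their product is $e_j-e_i$. Hence the two holomorphic functions
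\[
h_\pm=\frac{g_1\pm g_2}{g_1-g_3}=1+\frac{g_3\pm g_2}{g_1-g_3}
\]
omit $0$ and $1$. By Picard's theorem they are meromorphic at $0$. Therefore so is
\[
x=e_1+(e_2-e_1)\frac{(h_++h_-)^2}{4h_+h_-},
\]
and then so is $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rat}]
Two distinct rational sections meet finitely often. Conversely, suppose that $\sigma-\gamma=(x,y)$ meets the zero section finitely often. We may take $\tilde B$ smooth. Then $x,y$ are meromorphic on $\tilde B$ with finitely many poles. Apply Lemma \ref{siegel}, with $(e_1,e_2,e_3)=(0,1,\lambda)$, in a small disk around each point at infinity of $\tilde B$. It shows that $x,y$ are meromorphic on the compactified curve, hence rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{legendre}]
Such a section $\sigma=(x,y)$ is rational by Theorem \ref{rat}. We finish with the pencil argument of \cite{cnz}, which we recall.

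Suppose $y\not\equiv0$. Outside the base points $P_1,P_2,Q$ of the pencil, $\cE_\lambda$ is the level set $\rho=\lambda$ of the function $\rho=x-y^2/(x(x-1))$. Since $\rho(\sigma(\lambda))=\lambda$, this function has degree one on the projective plane curve $C$ traced by $\sigma$. So, for general $\lambda$, the curve $C$ meets $\cE_\lambda$ simply at $\sigma(\lambda)$, and otherwise only at base points. The points cut on $\cE_\lambda$ by a plane curve have sum zero. Thus $\sigma(\lambda)$ lies in the group generated by $P_1,P_2$, which contradicts $y\not\equiv0$.
\end{proof}

\section{Smooth families over a disk}\label{loc}

Let
\[
0\to\Delta\times(\C^*)^l\to\sA\to\sA_0\to0
\]
be a smooth family of semi-abelian varieties over $\Delta$, where $\pi:\sA_0\to\Delta$ is a family of abelian varieties of dimension $g$. Either $g$ or $l$ may be zero. A \emph{compactification} $\bar\sA$ is the associated bundle over $\sA_0$ whose fiber is a smooth complete toric variety $X\supset(\C^*)^l$.

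Let $\sD$ be a \emph{relatively big algebraic} divisor on $\sA$. This means that $\sD$ meets the general fiber and is the restriction of an effective divisor $\bar\sD$ on some $\bar\sA$ which is big on the general fiber. Let $f:\Delta^*\to\sA$ be a holomorphic section which is \emph{non-degenerate}: its image lies in no proper analytic subset of $\bar\sA$.

We write $\e(x)=\exp(2\pi ix)$ and fix $r_0>1$. All estimates are made over $|t|\le1/r_0$, and $c,C$ denote positive constants.

\subsection{An equation for the divisor}

Over a small polydisk $U\subset\sA_0$ we have $\bar\sA|_U\cong U\times X$. Every line bundle on $U\times X$ comes from $X$, and its sections are spanned over $\cO(U)$ by monomials. So $\sD$ is defined there by a Laurent polynomial $\sum_{\mu\in I}\sigma_\mu w^\mu$, with $0\ne\sigma_\mu\in\cO(U)$ and $w\in(\C^*)^l$. It is unique up to a unit of $\cO(U)$ and a monomial. We fix the monomial by requiring the lexicographically first element of $I$ to be $0$.

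Then $I$ is independent of $U$, and the $\sigma_\mu$ glue to sections of line bundles $L_\mu$ on $\sA_0$. These differ by products of the topologically trivial bundles which define the extension $\sA$. Hence they have a common Chern class $E$.

The class $E$ is a polarization. Indeed, on a general fiber, the sections of $\nu\bar\sD$ are Laurent polynomials in a set of $O(\nu^l)$ monomials, with coefficients in line bundles of class $\nu E$. If $E$ were not positive definite, these bundles would all have $h^0=O(\nu^{g-1})$ (\cite{bl}, Chap.~3), and $\bar\sD$ would not be big. Being non-degenerate and positive on one fiber, $E$ is positive on every fiber.

We now adapt the period lattice to $f$. Write $\sA_0=(\Delta\times\C^g)/\Lambda$, and let $u(t)\in\C^g$ be a multivalued logarithm of the projection of $f$ to $\sA_0$. One turn around $0$ changes $u$ by a period $\varepsilon\in\Lambda$. Choose a symplectic basis $\varepsilon_j,\varepsilon_j'$ $(1\le j\le g)$ of $(\Lambda\otimes\Q,E)$ with $\varepsilon_j\in\Lambda$ and $\varepsilon\in\Z\varepsilon_1$. Choose an integer $d_0\ge2$ with all $d_0\varepsilon_j'\in\Lambda$.

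Replace $\Lambda$ by the sublattice spanned by the $\varepsilon_j$ and the $d_0\varepsilon_j'$, and pull back $\sA$, $\bar\sA$ and $\sD$ by the resulting isogeny. The section $f$ lifts, because $\varepsilon$ lies in the sublattice. The lift is non-degenerate, and $f^*\sD$ is unchanged. Taking the $\varepsilon_j$ as a basis of $\C^g$, we now have
\[
\Lambda=\Z^g+\Omega(t)\Z^g,\qquad {}^t\Omega=\Omega,\qquad Y=\im\Omega>0,
\]
and $E$ is $d_0$ times the principal polarization.

Write the periods as $\alpha+\Omega\beta$ with $\alpha,\beta\in\Z^g$. The homomorphisms $\alpha+\Omega\beta\mapsto\beta_j$ give a frame of $R^1\pi_*\cO$. By the exponential sequence, every topologically trivial line bundle on $\sA_0$ therefore has a factor of automorphy $\e(\beta\cdot\xi(t))$, with $\xi:\Delta\to\C^g$ holomorphic. Thus $\sA$ is the quotient of $\Delta\times\C^g\times(\C^*)^l$ by the maps
\begin{equation}\label{action}
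(t,z,w)\longmapsto\bigl(t,\ z+\alpha+\Omega\beta,\ (\e(\beta\cdot\xi_j)w_j)_{1\le j\le l}\bigr),
\end{equation}
and $\sD$ is the divisor of $\Theta=\sum_{\mu\in I}w^\mu\theta_\mu(t,z)$. Here the $\theta_\mu\not\equiv0$ are holomorphic on $\Delta\times\C^g$ and satisfy
\begin{equation}\label{theta}
\theta_\mu(t,z+\alpha+\Omega\beta)=\e\bigl(-\tfrac{d_0}2\beta\cdot\Omega\beta-\beta\cdot(d_0z+q_\mu)\bigr)\,\theta_\mu(t,z),
\end{equation}
where $q_\mu=q_0+\sum_j\mu_j\xi_j$ is holomorphic on $\Delta$.

In these coordinates $f(t)=(t,u(t),v(t))$. The monodromy of $u$ lies in $\Z^g$, which acts trivially on $w$. Hence $\im u$, $u'$, $\e(u_j)$, $v$ and
\[
F(t)=\sum_{\mu\in I}v(t)^\mu\,\theta_\mu(t,u(t))
\]
are all single-valued on $\Delta^*$. We have $F\not\equiv0$, and the divisor of $F$ is $f^*\sD$.

\subsection{The order function and small functions}

Let $M_r$ denote the mean over the circle $|t|=1/r$. For $H\not\equiv0$ holomorphic on $\Delta^*$, put $m(r,H)=M_r\log^+|H|$ and
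\[
N_k(r,H)=\sum_{1/r<|t|<1/r_0}\min\{k,\operatorname{ord}_tH\}\,\log(r|t|),\qquad N=N_\infty.
\]
The sign $\|$ means that an estimate holds outside a set of $r$ of finite measure. We use three classical facts:
\begin{gather}
M_r\log|H|=N(r,H)+O(\log r),\label{jensen}\\
m(r,H^{(i)}/H)=O(\log^+m(r,H)+\log r)\ \|,\label{lld}\\
m(r,H)=O(\log r)\ \|\quad\Longrightarrow\quad H\text{ is meromorphic at }0.\label{mero}
\end{gather}
For entire functions of $1/t$, see \cite{ha}, Chaps.~1--3. The general case follows on writing $H=t^nH_0(t)H_1(1/t)$, with $H_1$ entire and $H_0$ holomorphic and zero-free on $|t|\le1/r_0$. (Divide by a Weierstrass product and a power of $t$, and split the Laurent series of the logarithm.)

A \emph{type} is a pair $\tau=(d,q)$, where $d\ge1$ is an integer and $q:\Delta\to\C^g$ is holomorphic. Types are added componentwise. The weight
\[
h_\tau(t,z)=\pi d\,\im z\cdot Y^{-1}\im z+2\pi\im z\cdot Y^{-1}\im q
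\]
is additive in $\tau$, and $h_\tau\ge c|\im z|^2-C$. Put $\tau_\mu=(d_0,q_\mu)$ and
\[
\Xi(t,z,w)=\max_{\mu\in I}\bigl(\log|w^\mu|+h_{\tau_\mu}(t,z)\bigr),\qquad
\Xi_f(t)=\Xi(t,u(t),v(t)).
\]
Our order function is $T(r)=M_r\Xi_f$. We write $S(r)$ for any quantity which is $O(\log^+T(r)+\log r)\ \|$.

By \eqref{theta}, $|\theta_\mu|\exp(-h_{\tau_\mu})$ is $\Lambda$-periodic, hence bounded. Since $0\in I$, we get
\begin{equation}\label{basic}
c|\im u|^2\le\Xi_f+C,\qquad \log^+|v^\mu|\le\Xi_f+C,\qquad \log^+|F|\le\Xi_f+C.
\end{equation}

Let $R$ be the ring of holomorphic functions $H$ on $\Delta^*$ with $m(r,H)=S(r)$. It contains $\cO(\Delta)$, and by \eqref{lld} it is closed under differentiation. Applying \eqref{basic} and \eqref{lld} to $\e(u_j)$, $v^\mu$ and $F$, we find
\begin{equation}\label{small}
u_j'\in R,\qquad \ell_\mu:=(v^\mu)'/v^\mu\in R\quad(\mu\in I),\qquad m(r,F^{(i)}/F)=S(r).
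\end{equation}

\subsection{Theta series with small coefficients}

A \emph{series of type} $\tau=(d,q)$ is a function on $\Delta^*\times\C^g\times\C^g$ of the form
\begin{equation}\label{series}
\Phi(t;z,b)=\sum_{n\in\frac1d\Z^g}p_n(t;n+b)\,\e\bigl(\tfrac d2n\cdot\Omega n+n\cdot(dz+q)\bigr),
\end{equation}
where the polynomial $p_n\in R[x_1,\dots,x_g]$ depends only on $n$ modulo $\Z^g$. By a series of type $0$ we mean an element of $R$. We need three properties.

\medskip
{\bf (a) Products.} Shifting the index of summation gives
\begin{equation}\label{fe}
\Phi(t;z+\alpha+\Omega\beta,\,b+\beta)=\e\bigl(-\tfrac d2\beta\cdot\Omega\beta-\beta\cdot(dz+q)\bigr)\,\Phi(t;z,b).
\end{equation}
Conversely, fix $t$ and take a solution of \eqref{fe} which is entire in $z$ and polynomial in $b$. Expand it in the exponentials of \eqref{series}. Its Fourier coefficients satisfy $c_{n+\beta}(b)=c_n(b+\beta)$, so it has the form \eqref{series} with the uniquely determined polynomials $p_n(x)=c_n(x-n)$.

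Fourier coefficients depend holomorphically on parameters, and $\cO(\Delta)\subset R$. Hence $\theta_\mu$ is a series of type $\tau_\mu$. For the same reason, the product of series of types $\tau,\tau'$ is a series of type $\tau+\tau'$: by $R$-linearity it suffices to consider factors whose polynomials have constant coefficients.

\medskip
{\bf (b) Derivatives.} For constant $a,b\in\C^g$ define, on the universal cover of $\Delta^*$,
\begin{align*}
\Phi^{a,b}(t)&=\e\bigl(\tfrac d2b\cdot\Omega b+b\cdot(du+q)\bigr)\,\Phi(t;u+a+\Omega b,\,b)\\
&=\sum_n\e(dn\cdot a)\,\Bigl[p_n(t;x)\,\e\bigl(\tfrac d2x\cdot\Omega x+x\cdot(du+q)\bigr)\Bigr]_{x=n+b}.
\end{align*}
By the first line, $\Phi\mapsto\Phi^{a,b}$ is $R$-linear and multiplicative. Let $\delta\Phi$ be the series of type $\tau$ with polynomials
\[
\partial_tp_n+2\pi i\bigl(\tfrac d2x\cdot\Omega'x+x\cdot(du'+q')\bigr)p_n\in R[x].
\]
By the second line, $(\Phi^{a,b})'=(\delta\Phi)^{a,b}$ for all $a,b$. In type $0$, we let $\delta$ be the ordinary derivative.

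\medskip
{\bf (c) Size.} The function $|\Phi|\exp(-h_\tau)$ is invariant under the substitution in \eqref{fe}. This substitution moves $z$ into a fixed compact set for some $\alpha,\beta$ with $|\beta|\le C(1+|\im z|)$. Therefore
\begin{equation}\label{upper}
|\Phi^{0,0}(t)|\le K(t)\exp h_\tau(t,u),\qquad M_r\log^+K=S(r).
\end{equation}
Here $K$ is $C(1+|\im u|)^C$ times the sum of the moduli of the finitely many coefficients of $\Phi$. The bound for $M_r\log^+K$ follows from \eqref{basic} and the concavity of the logarithm.

The \emph{basic} series $\psi$ of type $\tau$ are the $d^g$ series in which $p_n=1$ on one class modulo $\Z^g$ and $p_n=0$ on the others. They are translates of the classical theta functions of level $d$. They do not involve $b$, and are holomorphic on $\Delta\times\C^g$. For $d\ge2$ they have no common zero, since the $d$-th power of an ample line bundle on an abelian variety has no base points (\cite{bl}, \S4.1). By periodicity and compactness,
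\begin{equation}\label{lower}
\max_\psi|\psi(t,z)|\ge c\exp h_\tau(t,z)\qquad(d\ge2).
\end{equation}

\section{Second Main Theorem and Big Picard Theorem}\label{main}

We keep the notation of \S\ref{loc}.

\subsection{The Wronskian identity}

\begin{lem}\label{null}
Let $\Phi$ be a series of type $\tau=(d,q)$ such that $\Phi^{a,b}\not\equiv0$ for all $a,b\in\C^g$, and let $\psi$ be a basic series of type $\tau$. Then there are $P\in R\setminus\{0\}$, integers $\nu\ge2$ and $J\ge0$, and series $A_j$ of type $(\nu-1)\tau$ such that
\begin{equation}\label{bezout}
P\psi^\nu=\sum_{j=0}^JA_j\,\delta^j\Phi.
\end{equation}
\end{lem}

\begin{proof}
First fix $t=t_0\in\Delta^*$. The functions $\delta^j\Phi(t_0;z,b)$, $j\ge0$, have no common zero $(z,b)$. Otherwise, with $a=z-u(t_0)-\Omega(t_0)b$, the function $\Phi^{a,b}$ would vanish to infinite order at $t_0$, by (b).

The set $V=\{\psi\ne0\}$ in the fiber of $\sA_0$ over $t_0$ is affine, being the complement of an ample divisor. Its regular functions are the quotients by $\psi^\nu$ of theta functions of type $\nu\tau$, for $\nu\ge1$. Put
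\[
\eta=b+\frac1{2\pi id}\,\frac{\nabla_z\psi}{\psi}.
\]
Both $\eta$ and $\delta^j\Phi/\psi$ are invariant under the substitution in \eqref{fe}. When $b$ is expressed through $\eta$, the quotient $\delta^j\Phi/\psi$ thus becomes a polynomial in $\eta$ whose coefficients are periodic meromorphic functions of $z$, holomorphic on $V$. So these quotients are regular functions on the affine variety $V\times\C^g$, without common zeros. By the Nullstellensatz they generate the unit ideal.

The components of $\psi\eta$ are entire solutions of \eqref{fe} of type $\tau$. After multiplying by a high power of $\psi$ and using (a), we therefore obtain \eqref{bezout} at $t=t_0$, with $P=1$ and with complex coefficients in the $A_j$.

Now let $t_0$ vary. Given $\nu$, $J$ and a bound for the degrees of the $A_j$ in $b$, equation \eqref{bezout} with $P=1$ is a finite linear system for the coefficients of the $A_j$. By (a), its entries lie in $R$. There are countably many such systems, so one of them is solvable at uncountably many $t_0$. Outside a discrete set of $t_0$, the matrix and the augmented matrix of this system have the same ranks as they have over the fraction field of $R$. Hence the system is solvable over that field, and we take for $P$ a common denominator.
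\end{proof}

From now on $\tau=\sum_{\mu\in I}\tau_\mu$.

\begin{lem}\label{wronski}
There are $P\in R\setminus\{0\}$ and integers $\nu\ge2$, $k\ge1$ with the following property. For every $\mu\in I$ and every basic $\psi$ of type $\tau$, there are series $B_i$ of type $\nu\tau-\tau_\mu$ such that
\begin{equation}\label{key}
P\,v^\mu\,\psi(t,u)^\nu=\sum_{i=0}^kB_i^{0,0}\,F^{(i)}.
\end{equation}
\end{lem}

\begin{proof}
For any $a,b$, the functions $v^\mu\theta_\mu^{a,b}$ $(\mu\in I)$ are linearly independent over $\C$. Indeed, a non-trivial relation with coefficients $\kappa_\mu$ would say that
\[
\sum_{\mu\in I}\kappa_\mu\,\e(b\cdot q_\mu)\,w^\mu\,\theta_\mu(t,z+a+\Omega b)
\]
vanishes along $f$. This is a non-zero Laurent polynomial in $w$, with coefficients holomorphic on $\Delta\times\C^g$. By \eqref{theta}, all its terms acquire the same factor under \eqref{action}. Its zeros thus lie in a proper analytic subset of $\bar\sA$, contrary to the non-degeneracy of $f$.

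By (b), the Wronskian of these functions is $\bigl(\prod_\mu v^\mu\bigr)\Phi^{a,b}$, where
\[
\Phi=\det\bigl((\delta+\ell_\mu)^i\theta_\mu\bigr)_{0\le i<|I|,\ \mu\in I}
\]
is a series of type $\tau$. Hence $\Phi^{a,b}\not\equiv0$ for all $a,b$, and Lemma \ref{null} applies to $\Phi$.

Now take $a=b=0$. The sum of the columns of the Wronskian matrix is $(F,F',F'',\dots)$. Put this sum in place of column $\mu$ and expand along that column. We get
\[
\Phi^{0,0}=v^{-\mu}\sum_{i<|I|}C_i^{0,0}F^{(i)},
\]
where the cofactors $C_i$ are series of type $\tau-\tau_\mu$. Since $\ell_\mu\in R$, differentiating $j$ times gives an expression of the same form for $(\delta^j\Phi)^{0,0}$, with $i<|I|+j$. Evaluate \eqref{bezout} at $(z,b)=(u,0)$ and insert these expressions. This gives \eqref{key}.

There are finitely many pairs $(\mu,\psi)$. Multiplying the identities by non-zero elements of $R$ and by powers of $\psi$, we can make $P$, $\nu$ and $k$ the same for all of them.
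\end{proof}

\begin{lem}\label{estimate}
With $k$ as above, $T(r)=N_k(r,F)+S(r)$.
\end{lem}

\begin{proof}
At a given $t$, use \eqref{key} with the $\mu$ which realizes the maximum in $\Xi_f$ and the $\psi$ which realizes the maximum in \eqref{lower}. By \eqref{upper} and the additivity of the weights,
\[
|P|\exp\Xi_f\le K\sum_{i=0}^k|F^{(i)}|,\qquad M_r\log^+K=S(r).
\]
Together with \eqref{basic}, this gives
\[
-C\le\Xi_f-\log|F|\le\log^+K-\log|P|+\sum_{i=1}^k\log^+\Bigl|\frac{F^{(i)}}F\Bigr|+C.
\]
Take means. By \eqref{jensen} we have $M_r\log|P|\ge-O(\log r)$. So \eqref{small}, and \eqref{jensen} for $F$, yield $T(r)=N(r,F)+S(r)$.

At a zero of $F$ of order $n>k$, choose $\psi$ with $\psi(t,u)\ne0$. Then \eqref{key} shows that $P$ vanishes there to order at least $n-k$. Hence
\[
0\le N(r,F)-N_k(r,F)\le N(r,P)\le m(r,P)+O(\log r)=S(r).\qedhere
\]
\end{proof}

\subsection{The two theorems}

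\begin{thm}[Big Picard]\label{bp}
Let $\sA\to\Delta$ be a smooth family of semi-abelian varieties, $\sD$ a relatively big algebraic divisor on it, and $f:\Delta^*\to\sA$ a non-degenerate holomorphic section. Then $f$ meets $\sD$ infinitely often in every punctured neighborhood of $0$.
\end{thm}

\begin{proof}
Otherwise $N_k(r,F)=O(\log r)$, and Lemma \ref{estimate} gives $T(r)=O(\log r)\ \|$. By \eqref{basic} and \eqref{mero}, the functions $\e(u_j)$ and $v^\mu$ $(\mu\in I)$ are meromorphic at $0$.

If $\e(u_j)$ has order $n_j$ at $0$, then $2\pi\im u_j=n_j\log r+O(1)$ on $|t|=1/r$. The first inequality of \eqref{basic} forces $n_j=0$. So $u$ extends holomorphically to $\Delta$, and the projection of $f$ extends to a section of $\sA_0\to\Delta$. If $g>0$, the inverse image of that section is a proper analytic subset of $\bar\sA$ containing the image of $f$.

If $g=0$, then $I$ contains some $\mu\ne0$, because $\sD$ meets the general fiber. The section $f$ then satisfies the equation $w^\mu=v(t)^\mu$, whose right side is meromorphic on $\Delta$. In both cases $f$ is degenerate, a contradiction.
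\end{proof}

It remains to express Lemma \ref{estimate} through the usual order function. Given a compactification $\bar\sA$, let $\sL$ be the line bundle of the closure of $\sD$, let $\sigma$ be its canonical section, and let $\omega_\sL$ be the Chern form of a smooth hermitian metric. Put
\[
T_f(r;\omega_\sL)=\int_{r_0}^r\frac{ds}s\int_{1/s<|t|<1/r_0}f^*\omega_\sL.
\]
Jensen's formula, in the form of the First Main Theorem (\cite{n81}, (1.4)), reads
\begin{equation}\label{fmt}
T_f(r;\omega_\sL)=N(r,f^*\sD)-M_r\log\|\sigma\circ f\|+O(\log r).
\end{equation}
The counting functions of $f^*\sD$ are those of $F$.

\begin{thm}[Second Main Theorem]\label{smt}
Let $\sA$, $\sD$ and $f$ be as in Theorem \ref{bp}. There are a compactification $\bar\sA$, independent of $f$, and an integer $k$ such that
\[
T_f(r;\omega_\sL)=N_k(r,f^*\sD)+O\bigl(\log^+T_f(r;\omega_\sL)+\log r\bigr)\ \|.
\]
\end{thm}

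\begin{proof}
Choose a smooth projective toric variety $X$ on which $w\mapsto(w^\mu)_{\mu\in I}$ extends to a morphism to projective space. It suffices that its fan refine the normal fan of the convex hull of $I$. This choice depends only on $\sD$.

Near any point of $X$ there is a $\mu_0\in I$ such that all the $w^{\mu-\mu_0}$ are holomorphic. On a boundary component through that point, those which do not vanish identically restrict to distinct characters. So $w^{-\mu_0}\Theta$ does not vanish identically on the component, and it is a local equation for the closure of $\sD$.

It follows that $|\Theta|\exp(-\Xi)$, which is invariant under \eqref{action}, is the norm of $\sigma$ for a continuous metric on the pull-back of $\sL$ by our isogeny. Any two continuous metrics are comparable over $|t|\le1/r_0$. By \eqref{fmt} and \eqref{jensen}, we get $T_f(r;\omega_\sL)=T(r)+O(\log r)$. Now apply Lemma \ref{estimate}.
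\end{proof}

\section{Remarks}

{\bf (a)} When the periods vary, the substitution $z\mapsto z+\Omega(t)\beta$ changes $dz$ by $\Omega'(t)\beta\,dt$. The forms $dz_j$ then do not descend to $\sA$, so a proof by jet projection along the lines of \cite{cnz}, \S4.1, requires a further argument. In our proof the variable $b$ accounts for this. The pair $(z,b)$, modulo the substitutions in \eqref{fe}, is a point of the universal vector extension of $\sA_0$.

\medskip\noindent
{\bf (b)} Lemma \ref{siegel} allows bad reduction at the puncture. Theorems \ref{bp} and \ref{smt} assume, as in \cite{cnz}, that the family is smooth there. We have not needed $\sD$ to be reduced.

\end{document}
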